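\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[margin=1in]{geometry}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pref}{\operatorname{prefix}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Moore}{\mathsf{Moore}}
\newcommand{\anmExt}{\mathsf{anmExt}}

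\title{A Short Construction of Non-Malleable Affine Extractors\\with Small Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhong (2026) constructed affine extractors that are non-malleable
against any fixed number of affine tamperings, with $\Omega(n)$ output bits
and error $2^{-\Omega(n)}$ at every constant entropy rate. Their construction
extends to entropy $O(n/\log n)$. It relies on correlation breakers,
dimension expanders, several earlier extractors, and a recent correlation
bound for majority.

We prove the same theorems by a short argument that uses none of these tools.
Our extractor outputs a prefix of one product in $\F_{2^n}$,
\[
 x^{2^d-1}\,L_1(x)\cdots L_{6t}(x),
\]
where the $L_i$ are linear maps selected by a short label computed from $x$.
The analysis is self-contained and consists of linear algebra, the pigeonhole
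principle, and Cauchy--Schwarz. It also gives a better bound: at entropy rate
$\rho$ and with $t$ tamperings, the output length and the error exponent are
$n2^{-O(1/\rho+t\log(2t))}$, in place of $n2^{-O(t^2\log(2t)/\rho)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An affine source is a uniformly random point of an affine subspace of
$\F_2^n$, and its entropy is the dimension of the subspace. An affine
extractor is a single function whose output is close to uniform on all such
sources of large enough entropy. Bourgain~\cite{Bou07} gave the first explicit
construction with linear output length and exponentially small error at every
constant entropy rate.

Chattopadhyay and Li~\cite{CL17} introduced a stronger object, the
non-malleable affine extractor, whose output must stay close to uniform for an
observer who sees its values on affinely modified copies of the input.
Li~\cite{Li23} achieved exponentially small error at entropy rate close to
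one, and Li and Zhong~\cite{LZ24b} achieved polynomially small error at
polylogarithmic entropy. Recently, Li and Zhong~\cite{LZ26} matched Bourgain's
parameters against any fixed number of tamperings. They applied the result to
linear branching programs, decision trees, and resolution over parities.

Their proof combines many components, several of which are substantial
theorems themselves. In this paper we give a direct construction whose
complete proof, including all of its ingredients, takes a few pages.

\subsection{Our Results}\label{sec:results}

Logarithms are binary, $U_m$ is a uniform $m$-bit string independent of
everything else, and $\approx_\eps$ means statistical distance at most $\eps$.
\emph{Explicit} means computable in deterministic time $n^{O(1)}$, by one
algorithm and with an absolute exponent.

\begin{definition}[Non-malleable affine extractor~\cite{CL17,LZ26}]
\label{def:nm}
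We call $F:\F_2^n\to\F_2^m$ a $(k,\eps)$ \emph{$t$-non-malleable affine
extractor} if
\[
 \bigl(F(X),F(T_1X),\ldots,F(T_tX)\bigr)\approx_\eps
 \bigl(U_m,F(T_1X),\ldots,F(T_tX)\bigr)
\]
whenever $X$ is an affine source of entropy at least $k$ and
$T_1,\ldots,T_t:\F_2^n\to\F_2^n$ are affine maps, none of which fixes a point
in the support of $X$.
\end{definition}

The maps may be singular, and they may agree with each other. We first state
the main theorem of~\cite{LZ26}.

\begin{theorem}[Linear entropy]\label{thm:linear}
For all fixed $0<\rho\le1$ and $t\ge1$, and all large $n$, there is an
explicit $(\rho n,2^{-\Omega_{\rho,t}(n)})$ $t$-non-malleable affine extractor
with $\Omega_{\rho,t}(n)$ output bits.
\end{theorem}

The next statement is proved in~\cite{LZ26} for fixed $t$, with a constant in
the entropy threshold that depends on $t$.

\begin{theorem}[Sublinear entropy]\label{thm:sublinear}
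For every fixed $0<\eta<1$ there are $C_\eta,c_\eta>0$ such that, for all
large $n$ and all $1\le t\le c_\eta\log n/\log\log n$, there is an explicit
$(C_\eta n/\log n,\,2^{-n^{1-\eta}})$ $t$-non-malleable affine extractor with
$\lfloor n^{1-\eta}\rfloor$ output bits.
\end{theorem}

Both theorems are special cases of one quantitative bound.

\begin{theorem}[General parameters]\label{thm:main}
For some absolute constant $C\ge1$, the following holds. Let $n\ge2$, $t\ge1$
and $0<\rho\le1$, and suppose that
\[
 E:=n\,2^{-C(1/\rho+t\log(2t))}\ge\log n.
\]
Then there is an explicit $(\rho n,2^{-E})$ $t$-non-malleable affine extractor
with $\lfloor E\rfloor$ output bits.
\end{theorem}

The quantitative theorem of~\cite{LZ26} has the larger quantity
$(t+1)^2\log(2t+2)/\rho+\log^2(2(t+1)^2/\rho)$ in place of
$1/\rho+t\log(2t)$, so it also follows. It is phrased for jointly affine
inputs, which Section~\ref{sec:prelim-nm} reduces to
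Definition~\ref{def:nm}. Table~\ref{tab:comparison} compares the parameters.
We do not revisit the complexity applications of~\cite{LZ26}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Construction & Entropy & Tamperings & Output length and $\log(1/\eps)$\\
\midrule
Li~\cite{Li23} & $(1-\gamma)n$ & $1$ & $\Omega(n)$\\
Li--Zhong~\cite{LZ26} & $\rho n$ & $t$ & $n2^{-O(t^2\log(2t)/\rho)}$\\
Theorem~\ref{thm:main} & $\rho n$ & $t$ & $n2^{-O(1/\rho+t\log(2t))}$\\
\bottomrule
\end{tabular}
\caption{Non-malleable affine extractors with small error. In the first row,
$\gamma>0$ is a small constant. The other rows require the last entry to be
$\Omega(\log n)$.}
\label{tab:comparison}
\end{table}

\subsection{Related Work}\label{sec:related}

\paragraph{Non-malleable extractors.}
The closest work is~\cite{LZ26}, and we keep one of its ideas: when a short
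seed is a low-degree function of the input, one can guess its value and expand
the event that the guess is correct into low-degree phases. Distinguishing the
original and tampered computations by a short advice string is due to
Chattopadhyay, Goyal, and Li~\cite{CGL16}. Our advice is a standard polynomial
fingerprint; such fingerprints also appear in Li's recent non-malleable
two-source extractors~\cite{Li26}.

Chattopadhyay and Zuckerman~\cite{CZ14} and Li~\cite{Li23} obtain
non-malleability from sum-product estimates. Our Lemma~\ref{lem:six} is a
linear analogue of the non-malleable somewhere condenser of~\cite{Li23}, and
its rows have the same shape as those of the condenser in~\cite{LZ24a}. Its
proof carries two sum-product ideas over to matrix rank: closure of the
non-expanding multipliers under field operations~\cite{KT01}, and the
representation of field elements as ratios of differences~\cite{BKT04}.

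\paragraph{Affine extractors and condensers.}
Ben-Sasson and Kopparty~\cite{BK12} showed that $\Tr(x^7)$ and $\Tr(x^{15})$
are affine dispersers at entropy rates about $2/5$ and $1/3$. We analyze the
general power $x^{2^d-1}$ by a different method. Repeated differencing is a
standard tool for such estimates~\cite{Bou07,VW08}, and geometric sequences
of lengths are used in~\cite{Li11,LZ26}. For ordinary affine extractors,
Doron and Goodman~\cite{DG26} reach the lower entropy $n^{4/5+\alpha}$, for
any $\alpha>0$, with error $2^{-n^{\Omega(1)}}$.

One step of our proof shows that a multilinear form with a large diagonal
restriction over an extension field has small bias. Up to the dependence on
the degree, this follows from known comparisons of subrank, geometric rank,
and analytic rank~\cite{KMZ20,CY24,BL24}. We prove it directly by counting
monomials, as in the footprint bound~\cite{GH00}.

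The seeded condenser in Lemma~\ref{lem:cond} is not new. It is the
Parvaresh--Vardy condenser of Guruswami, Umans, and Vadhan~\cite{GUV09}, in the
linear form of Cheraghchi~\cite{Che10}; see also~\cite{CDG26}. We include a
proof because it is very short for subspaces.

\subsection{Overview of the Techniques}\label{sec:overview}

\paragraph{The earlier construction.}
The extractor of~\cite{LZ26} cuts the input into blocks and runs one iteration
for each block. An iteration obtains a seed from linear somewhere condensers,
which rest on dimension expanders~\cite{LZ24a}, and from an extractor for
affine somewhere-random sources~\cite{Li11}. It lengthens this seed, generates
advice, and runs the affine correlation breaker of~\cite{CL22} on top of the
correlation breaker of~\cite{Li23}. The iterations are merged using a
correlation bound for XORs of majorities. Our construction has no iterations,
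and its analysis never conditions the source. It has three steps.

\paragraph{A seed from a power map.}
For prime $n$ and $d=O(1/\rho)$, a prefix of $Q(x)=x^{2^d-1}$ is already an
affine extractor at rate $\rho$. The $d$-th derivative of a parity of $Q$ is a
sum of $n$ determinants, one for each window of $d$ consecutive Frobenius
powers. By Dirichlet's approximation theorem, each window lies in one of $d$
short arithmetic progressions. Along one progression the Frobenius powers are
linearly independent on the source, so each of the $d$ directions can cancel
the windows in one progression. What remains is a large diagonal form. A short
prefix of $Q(x)$ serves as our seed. Together with a fingerprint of $x$, it
forms the \emph{label} of $x$.

\paragraph{Six rows.}
Using the seed, we condense $x$ linearly to a pair $(w_1,w_2)$ of almost full
entropy and form the rows
\[
 w_2,\quad w_1,\quad w_1+w_2,\quad w_1+\theta w_2,\quad
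 w_1+sw_2,\quad w_1+\alpha w_2.
\]
Here $s$ is part of the seed, $\alpha$ is the fingerprint, and $\theta$
generates the field containing them. Suppose that, for many values of $s$,
every row is nearly determined by its tampered version. Then the
correspondence between original and tampered slopes extends to a field
automorphism. This automorphism fixes $\theta$, so it is the identity, and the
fingerprints collide. Hence, for each tampering, some row almost always keeps
entropy given its tampered version.

\paragraph{Multiplying the rows.}
We list the six rows $t$ times, condense them to geometrically increasing
lengths, and multiply them together with $Q(x)$. Once the labels are guessed,
each output is a product of affine functions, and its top derivative is a
determinant. The increasing lengths allow us to choose directions that make
all $t+1$ determinants block triangular. The $j$-th copy of the six rows puts
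a zero on the diagonal of the $j$-th tampered determinant. Only the original
term survives, and the estimate for $Q$ bounds its bias.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} records the standard facts we need.
Section~\ref{sec:construction} proves the three component lemmas, gives the
construction and its analysis, and sets the parameters.

\section{Preliminaries}\label{sec:prelim}

Linearity, dimension, and rank are over $\F_2$ unless another field is named.
The \emph{direction} of an affine source on $x_0+V$ is the subspace $V$. We
identify $\F_{2^n}$ with $\F_2^n$ through a basis, and $\pref_m(z)$ consists
of the first $m$ coordinates of $z$. Every nonzero linear form on $\F_{2^n}$
is $z\mapsto\Tr(cz)$ for some $c\ne0$, where $\Tr(z)=\sum_{i<n}z^{2^i}$.

Beyond textbook facts, we use one outside result, and only for explicitness:
the field $\F_{2^v}$ and an irreducible polynomial of degree $r$ over it can
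be constructed deterministically in time polynomial in $v$ and
$r$~\cite{Sho90}.

\subsection{Non-Malleability and Fourier Coefficients}\label{sec:prelim-nm}

A tuple $(X^0,\ldots,X^t)$ is \emph{jointly affine} if it is uniform on an
affine space. As observed in~\cite{LZ26}, Definition~\ref{def:nm} covers every
such tuple in which $X^0$ has entropy at least $k$ and never equals another
$X^j$. To see this, split the direction of the tuple into the kernel of the
projection to $X^0$ and a complement. Fixing the kernel component leaves the
law of $X^0$ unchanged and makes every $X^j$ an affine function of $X^0$. Now
average over the fixings.

\begin{lemma}[XOR lemma]\label{lem:xor}
Let $Z_0,\ldots,Z_t$ be random $m$-bit strings with
$|\E(-1)^{\sum_jb_j\cdot Z_j}|\le\beta$ whenever $b_0\ne0$. Then
$(Z_0,Z_1,\ldots,Z_t)$ and $(U_m,Z_1,\ldots,Z_t)$ are at statistical distance
at most $2^{(t+1)m/2}\beta/2$.
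\end{lemma}
\begin{proof}
The characters with $b_0=0$ have equal expectations under the two
distributions. The others have expectation zero under the second. Apply
Parseval and Cauchy--Schwarz to the difference.
\end{proof}

We will also use the identity
\begin{equation}\label{eq:indicator}
 \mathbf 1[f(x)=0]=\E_{\gamma\in\F_2^r}(-1)^{\gamma\cdot f(x)}
 \qquad\text{for } f:\F_2^n\to\F_2^r .
\end{equation}

\subsection{Derivatives}

Write $\partial_hf(x)=f(x+h)+f(x)$. Any $r$ derivatives annihilate a Boolean
polynomial of degree less than $r$.

\begin{lemma}[Differencing]\label{lem:diff}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be an affine source with direction $V$, and let $h_1,\ldots,h_r$
be independent uniform elements of subspaces $V_1,\ldots,V_r\subseteq V$.
Every Boolean function $f$ satisfies
\[
 \bigl|\E(-1)^{f(X)}\bigr|^{2^r}
 \le\E_{X,h}(-1)^{\partial_{h_1}\cdots\partial_{h_r}f(X)}.
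\]
\item If $A_1,\ldots,A_r:\F_2^n\to\F_{2^n}$ are affine with linear parts
$L_1,\ldots,L_r$, then
\[
 \partial_{h_1}\cdots\partial_{h_r}(A_1\cdots A_r)
 =\det\bigl(L_i(h_a)\bigr)_{i,a\in[r]}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) with $r=1$, note that $X+h_1$ has the law of $X$. By Cauchy--Schwarz,
the left side is at most $\E_X(\E_{h_1}(-1)^{f(X+h_1)})^2$, which equals the
right side. To pass from $r$ to $r+1$, square, move the square inside the
average over $h_1,\ldots,h_r$, and use the case $r=1$.

The derivative in (ii) is
$\sum_{e\in\{0,1\}^r}\prod_i\bigl(A_i(x)+\sum_ae_aL_i(h_a)\bigr)$. After
expanding the product, a term that omits some $e_a$ is counted an even number
of times. The remaining terms form the permanent, which equals the determinant
in characteristic two.
\end{proof}

\subsection{Moore Determinants}

\begin{lemma}[Moore]\label{lem:moore}
Let $\tau$ be an automorphism of a field $K$ with fixed field $\F_2$. If
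$g_1,\ldots,g_r\in K$ are linearly independent over $\F_2$, then the matrix
$(\tau^l(g_a))_{0\le l<r,\,a\in[r]}$ is nonsingular. Consequently, any $r$
consecutive powers of $\tau$ are $K$-linearly independent as functions on any
subspace of dimension at least $r$.
\end{lemma}
\begin{proof}
The case $r=1$ is clear. Suppose that $\sum_ab_a\tau^l(g_a)=0$ for
$0\le l<r$, with $b_r=1$, say. Apply $\tau^{-1}$ to equation $l+1$ and
subtract equation $l$. This gives
$\sum_{a<r}(\tau^{-1}(b_a)-b_a)\tau^l(g_a)=0$ for $l<r-1$. By induction every
$b_a$ lies in $\F_2$, which contradicts the equation for $l=0$. For the powers
$\tau^e,\ldots,\tau^{e+r-1}$, apply the first assertion to the elements
$\tau^e(g_a)$.
\end{proof}

\section{Non-Malleable Affine Extractors}\label{sec:construction}

Sections~\ref{sec:power}--\ref{sec:six} establish the three components and are
independent of each other. The remaining subsections assemble them.

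\subsection{An Affine Extractor from a Power Map}\label{sec:power}

Let $n$ be prime, $K=\F_{2^n}$, and $5\le d\le n^{1/3}$. Put
\[
 Q(x)=x^{2^d-1}=\prod_{l=0}^{d-1}x^{2^l},\qquad
 \Moore(g_1,\ldots,g_d)=\det\bigl(g_a^{2^l}\bigr)_{0\le l<d,\,a\in[d]}.
\]
Since $Q$ is a product of $d$ linear maps, its coordinates have degree at most
$d$. By Lemma~\ref{lem:diff}(ii), its derivative in directions
$g_1,\ldots,g_d$ is $\Moore(g_1,\ldots,g_d)$.

\begin{lemma}[Bias of the Moore determinant]\label{lem:power}
For every subspace $V\subseteq K$ of dimension $k\ge5n/d$ and every nonzero
$c\in K$,
\[
 \E_{g\in V^d}(-1)^{\Tr(c\,\Moore(g))}\le2^{-n/(d^32^d)}.
\]
\end{lemma}
\begin{proof}
Use a basis to identify $V$ with $\F_2^k\subseteq K^k$. For $i\in\mathbb Z_n$,
let $\sigma_i$ be the $K$-linear form on $K^k$ that agrees with
$x\mapsto x^{2^i}$ on $V$. Then $\Tr(c\,\Moore(g))$ is the restriction to
$V^d$ of the $K$-multilinear form
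\[
 \omega(g_1,\ldots,g_d)=\sum_{i\in\mathbb Z_n}c^{2^i}
 \det\bigl(\sigma_{i+l}(g_a)\bigr)_{0\le l<d,\,a\in[d]}.
\]

\paragraph{A diagonal restriction.}
Let $\|i\|$ be the distance from $i$ to the nearest multiple of $n$. Put
\[
 r=\lfloor n/d^3\rfloor,\qquad
 \Gamma_a=\{i\in\mathbb Z_n:\|ai\|\le2n/d\}\quad(a\in[d]).
\]
The set $\Gamma_a$ is a progression with difference $a^{-1}\bmod n$ and at
most $4n/d+1\le k$ terms. As $n$ is prime, every nontrivial automorphism of
$K$ has fixed field $\F_2$. By Lemma~\ref{lem:moore}, the forms $\sigma_i$
with $i\in\Gamma_a$ are therefore independent over $K$. Every $\Gamma_a$
contains the interval $[-2rd,2rd]$, which has fewer than $n$ elements. So for
$a\in[d]$ and $0\le p<r$ we can choose $w_{a,p}\in K^k$ with
\[
 \sigma_i(w_{a,p})=\mathbf 1[i=2pd+a]\qquad\text{for all }i\in\Gamma_a.
\]
We claim that
\begin{equation}\label{eq:diagonal}
 \omega(w_{1,p_1},\ldots,w_{d,p_d})\ne0
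 \quad\Longleftrightarrow\quad p_1=\cdots=p_d.
\end{equation}
Consider the $i$-th determinant, whose rows are indexed by
$I=\{i,\ldots,i+d-1\}$. Two of the residues $0,i,\ldots,di$ are within $n/d$
of each other, so $\|ai\|\le n/d$ for some $a\in[d]$. Since $d^2\le n/d$, we
get $I\subseteq\Gamma_a$. Column $a$ is thus zero unless $2p_ad+a\in I$. In
that case $I\subseteq[-2rd,2rd]$, so for every $b\in[d]$, column $b$ is the
indicator on $I$ of the position $2p_bd+b$. Hence the determinant is nonzero
exactly when $I$ contains all $d$ of these positions. This happens exactly
when the $p_b$ share a value $p$ and $i=2pd+1$, which proves
Eqn.~\eqref{eq:diagonal}.

\paragraph{Counting zeros.}
Let $Z$ be the set of $(g_1,\ldots,g_{d-1})\in V^{d-1}$ for which
$\omega(g_1,\ldots,g_{d-1},\cdot)$ vanishes on $V$, and hence on $K^k$.
Averaging over $g_d$ shows that the expectation in the lemma equals
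$|Z|/2^{k(d-1)}$.

For each $a<d$, extend the independent vectors $w_{a,0},\ldots,w_{a,r-1}$ to a
basis $w_{a,0},\ldots,w_{a,k-1}$ of $K^k$, and write
$g_a=\sum_p\xi_{a,p}w_{a,p}$. The functions $\xi_{a,p}:Z\to K$ separate
points, so the monomials in them span the space $K^Z$, whose dimension over
$K$ is $|Z|$. They satisfy two kinds of relations.
\begin{itemize}
\item Each square $\xi_{a,p}^2$ is a $K$-linear combination of
$\xi_{a,0},\ldots,\xi_{a,k-1}$. Indeed, it is an additive function of
$g_a\in\F_2^k$, and so is the restriction of a $K$-linear form.
\item For $p<r$, the monomial $\mu_p=\prod_{a<d}\xi_{a,p}$ is a $K$-linear
combination of monomials $\prod_{a<d}\xi_{a,q_a}$ with some $q_a\ge r$. To see
this, expand $\omega(g_1,\ldots,g_{d-1},w_{d,p})=0$ and use
Eqn.~\eqref{eq:diagonal}.
\end{itemize}
Give $\xi_{a,p}$ weight $3$ if $p<r$ and weight $2$ otherwise. Both relations
replace a monomial by monomials of smaller weight. Thus $K^Z$ is spanned by
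the squarefree monomials divisible by none of $\mu_0,\ldots,\mu_{r-1}$. The
$\mu_p$ use disjoint sets of $d-1$ variables, and $r\ge n/(2d^3)$, so
\[
 |Z|/2^{k(d-1)}\le(1-2^{1-d})^r\le2^{-n/(d^32^d)}.\qedhere
\]
\end{proof}

Applying Lemma~\ref{lem:diff}(i) with $d$ directions gives the following.

\begin{corollary}\label{cor:power}
If $X$ is an affine source of entropy at least $5n/d$, $c\ne0$, and $P$ is a
Boolean polynomial of degree less than $d$, then
$|\E(-1)^{\Tr(cQ(X))+P(X)}|\le2^{-n/(d^34^d)}$.
\end{corollary}

\subsection{A Linear Seeded Condenser}\label{sec:cond}

\begin{lemma}[Condenser~\cite{GUV09,Che10}]\label{lem:cond}
Suppose that $200\mid v$, $v\mid\ell$, and $\ell\le n_0$. There is an explicit
map $\Cond_\ell:\F_2^{n_0}\times\F_{2^v}\to\F_2^\ell$, linear in its first
argument, with the following property. For every subspace $J$ of dimension at
least $\ell$, all but an $n_0^22^{-v/200}$ fraction of the seeds $s$ satisfy
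$\dim\Cond_\ell(J,s)\ge\frac{199}{200}\ell$.
\end{lemma}
\begin{proof}
Put $b=199v/200$, and let $\pi\in\F_{2^v}[z]$ be irreducible of degree
$\lceil n_0/v\rceil$. View the input as a polynomial $f\in\F_{2^v}[z]$ of
degree less than $\deg\pi$. Let $f_i=f^{2^{bi}}\bmod\pi$, and define
\[
 \Cond_\ell(f,s)=\bigl(f_i(s)\bigr)_{0\le i<\ell/v}.
\]
Take $\kappa=b\ell/v=\frac{199}{200}\ell$ independent elements of $J$. Form
the $\kappa\times\kappa$ matrix over $\F_{2^v}[z]$ in which the column of such
an element $f$ lists $f_i(z)^{2^l}$ for $0\le i<\ell/v$ and $0\le l<b$. Modulo
$\pi$, this column is $(f,f^2,f^4,\ldots,f^{2^{\kappa-1}})$. By
Lemma~\ref{lem:moore}, the determinant is a nonzero polynomial, and its degree
is at most $n_0^22^b$. If $s$ is not a root, the $\kappa$ outputs are
independent, since an $\F_2$-linear relation among them would also hold among
the columns at $z=s$.
\end{proof}

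\subsection{Six Rows}\label{sec:six}

Let $\F=\F_2(\theta)$ be a finite field, and let $\Omega$ be a vector space
over $\F$ whose dimension over $\F_2$ is $\ell>0$. For a \emph{slope}
$c\in\F\cup\{\infty\}$, define $R_c:\Omega^2\to\Omega$ by
\[
 R_c(w_1,w_2)=w_1+cw_2\quad(c\in\F),\qquad R_\infty(w_1,w_2)=w_2.
\]
In the next lemma, the left side of Eqn.~\eqref{eq:untied} is the entropy of
the row $R_cW$ given the row $R_{c'}W'$.

\begin{lemma}[Some row keeps entropy]\label{lem:six}
Put $\delta=\ell/100$. Let $W,W':V\to\Omega^2$ be linear maps with
$\rank W\ge2\ell-\delta$. There is a set $\mathcal S\subseteq\F$ of size at
most $\sqrt{|\F|}$ with the following property. If
$(s,\alpha)\ne(s',\alpha')$ are in $\F^2$ and $s\notin\mathcal S$, then
\begin{equation}\label{eq:untied}
 \dim R_cW\bigl(\ker(R_{c'}W')\bigr)>\delta
\end{equation}
for at least one of the six pairs
$(c,c')=(\infty,\infty),(0,0),(1,1),(\theta,\theta),(s,s'),(\alpha,\alpha')$.
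\end{lemma}
\begin{proof}
Call $(c,c')$ \emph{tied} if Eqn.~\eqref{eq:untied} fails. Let $G$ be the set
of $g\in\F$ for which $(g,g')$ is tied for some $g'\in\F$, and fix one such
$g'$ for each $g\in G$. If one of the first four pairs is not tied, take
$\mathcal S=\varnothing$. If $|G|^2\le|\F|$, take $\mathcal S=G$. In the
remaining case we show that every tied pair in $\F^2$ has $c=c'$, so that
$\mathcal S=\varnothing$ works.

\paragraph{Tied pairs give maps of low rank.}
Write $W=(W_1,W_2)$ and $W'=(W_1',W_2')$. Choose a linear map
$A:\Omega\to\Omega$ with $W_1=AW_1'$ on a complement of $\ker W_1'$. Since
$(0,0)$ is tied, $W_1+AW_1'$ has rank at most $\delta$. In the same way,
$(\infty,\infty)$ gives a map $B$ with $\rank(W_2+BW_2')\le\delta$. Thus
$W=(AW_1',BW_2')$ on a subspace $V'$ of codimension at most $2\delta$. As
$\dim W(V')\ge2\ell-3\delta$, we obtain
\[
 \dim W'(V')\ge2\ell-3\delta,\qquad \rank A\ge\ell-3\delta=97\delta.
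\]
Let $(c,c')\in\F^2$ be tied, and regard scalars as linear maps of $\Omega$.
The vectors $y\in\Omega$ with $(c'y,y)\in W'(V')$ form a subspace of
codimension at most $3\delta$. If $W'x=(c'y,y)$ with $x\in V'$, then
$R_{c'}W'x=0$ and $R_cWx=(Ac'+cB)y$. Hence $\rank(Ac'+cB)\le4\delta$. The tied
pair $(1,1)$ gives $\rank(A+B)\le4\delta$. Therefore
\[
 N(c,c'):=\rank(cA+Ac')
\]
is at most $8\delta$ for every tied pair in $\F^2$.

\paragraph{Field operations.}
For all $c,c',e,e'\in\F$, both $N(c+e,c'+e')$ and $N(ce,c'e')$ are at most
$N(c,c')+N(e,e')$. For the product, this follows from
\[
 ceA+Ac'e'=c(eA+Ae')+(cA+Ac')e'.
\]
If $c,c'\ne0$, then $N(1/c,1/c')=N(c,c')$, as we see on multiplying $cA+Ac'$
by $1/c$ on the left and $1/c'$ on the right. If exactly one of $c,c'$ is
zero, then $N(c,c')=\rank A\ge97\delta$.

\paragraph{An automorphism.}
Let $\xi\in\F$. Since $|G|^2>|\F|$, the map $(g,h)\mapsto g+\xi h$ is not
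injective on $G^2$. So $\xi=(g_1+g_2)/(h_1+h_2)$ for elements of $G$ with
$h_1\ne h_2$. The bound $N(h_1+h_2,h_1'+h_2')\le16\delta$ forces
$h_1'\ne h_2'$. Fix one such representation and put
$\phi(\xi)=(g_1'+g_2')/(h_1'+h_2')$, so that $N(\xi,\phi(\xi))\le32\delta$.
Then
\begin{equation}\label{eq:unique}
 N(\xi,\xi')\le64\delta\quad\Longrightarrow\quad\xi'=\phi(\xi),
\end{equation}
because the hypothesis gives $N(0,\xi'+\phi(\xi))\le96\delta$. Applying
Eqn.~\eqref{eq:unique} to $(\xi+\zeta,\phi(\xi)+\phi(\zeta))$ and
$(\xi\zeta,\phi(\xi)\phi(\zeta))$ shows that $\phi$ preserves sums and
products. It also shows that $c'=\phi(c)$ for every tied pair in $\F^2$. In
particular, $\phi$ fixes $1$ and $\theta$, so it is the identity.
\end{proof}

\subsection{The Construction}\label{sec:algorithm}

Let $n$ be prime and $K=\F_{2^n}$. Given integers $d\ge6$ and $t,u\ge1$, we
use the following lengths. The numerical constants are not optimized.
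\begin{itemize}
\item Seed lengths: $v_1=200u$, $v_2=10^3u$, $v_3=10^6u$, and
$v=v_1+v_2+v_3$.
\item Factor lengths: $\ell_1=20t\,2^{6t+d}v_3$ and
$\ell_i=(8t)^{i-1}\ell_1$ for $i\in[6t]$.
\item Row length: $\ell=100t\,\ell_{6t}$.
\end{itemize}
The factor and row lengths are multiples of $v_1$, $v_2$, and $v_3$. The only
constraint is
\begin{equation}\label{eq:budget}
 d^34^d\ell\le n.
\end{equation}
Let $\F=\F_{2^{v_2}}=\F_2(\theta)$, and identify $\F_2^\ell$ with
$\Omega=\F^{\ell/v_2}$. For $x\in\F_2^n$ and $z\in\F$, let
$x[z]=\sum_ix_iz^i$, where $x_0,x_1,\ldots\in\F$ are the consecutive
$v_2$-bit pieces of $x$, the last one padded with zeros.

A \emph{label} is a tuple $\lambda=(s_1,s_2,s_3,\alpha)$ with
$s_i\in\F_{2^{v_i}}$ and $\alpha\in\F$. It has at most $2v_3$ bits. We call
$(s_1,s_2,s_3)$ its \emph{seed} and $(s_2,\alpha)$ its \emph{advice}. Let
$c_1,\ldots,c_{6t}$ be the list $\infty,0,1,\theta,s_2,\alpha$ repeated $t$
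times. The label specifies the linear maps
\[
 L_i^\lambda(x)=
 \Cond_{\ell_i}\bigl(R_{c_i}(\Cond_{2\ell}(x,s_1)),\,s_3\bigr)
 \qquad(i\in[6t]),
\]
whose values we pad with zeros and regard as elements of $K$.

\begin{algorithm}[H]
\caption{$\anmExt(x)$}\label{alg:main}
\textbf{Input:} $x\in K$.\qquad\textbf{Output:} $m$ bits, where $m\le n$.
\begin{enumerate}
\item Compute the seed $S(x)=(s_1,s_2,s_3)=\pref_v(Q(x))$.
\item Form the label $\lambda=\lambda(x)=(s_1,s_2,s_3,x[s_2])$.
\item Output $\pref_m\bigl(Q(x)\,L_1^\lambda(x)\cdots L_{6t}^\lambda(x)\bigr)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:prime}
If Eqn.~\eqref{eq:budget} holds, then $\anmExt$ is a $t$-non-malleable affine
extractor for entropy $6n/d$ with error at most $4t^2n^22^{tm-u}$.
\end{theorem}

For the proof, fix an affine source $X$ whose direction $V$ has dimension at
least $6n/d$, and tamperings $T_1,\ldots,T_t$ as in Definition~\ref{def:nm}.
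Let $T_0$ be the identity, and let $M_j$ be the linear part of $T_j$.

\subsection{Separating the Tampered Computations}\label{sec:labels}

For a tuple of labels $\Lambda=(\lambda^0,\ldots,\lambda^t)$, write
$y_i^j=L_i^{\lambda^j}\circ M_j$. This is the linear part of the $i$-th factor
in the $j$-th computation.

\begin{definition}\label{def:separated}
The tuple $\Lambda$ is \emph{separated} if there are subspaces
$J_1,\ldots,J_{6t}\subseteq V$ such that
\begin{enumerate}[label=(\alph*)]
\item $\dim y_i^0(J_i)\ge\frac{199}{200}\ell_i$ for every $i\in[6t]$;
\item for every $j\in[t]$, there is an $i$ with $y_i^j(J_i)=0$.
\end{enumerate}
\end{definition}

\begin{lemma}[Few bad seeds]\label{lem:seeds}
There is a set $\mathcal B$ of seeds, of density at most $3t^2n^22^{-u}$, such
that $\Lambda$ is separated whenever the seed of $\lambda^0$ is outside
$\mathcal B$ and the advice of $\lambda^0$ differs from that of every other
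$\lambda^j$.
\end{lemma}
\begin{proof}
We exclude values of $s_1$, $s_2$, and $s_3$ in turn. Each step takes a union
bound over the relevant tampered values, so the tampered labels can be
arbitrary.
\begin{enumerate}
\item Let $W$ be the restriction of $\Cond_{2\ell}(\cdot,s_1)$ to $V$. Exclude
$s_1$ if $\rank W<2\ell-\ell/100$. Since $\dim V\ge2\ell$,
Lemma~\ref{lem:cond} bounds the excluded fraction by $n^22^{-u}$.
\item Given $s_1$, consider the maps $W'(x)=\Cond_{2\ell}(M_jx,s_1')$ on $V$,
for all $j\in[t]$ and all $s_1'$. Exclude $s_2$ if it lies in the set
$\mathcal S$ of Lemma~\ref{lem:six} for one of the pairs $(W,W')$. The
excluded fraction is at most $t2^{v_1-v_2/2}\le t2^{-u}$.
\item Let $J$ range over $V$ and all kernels $\ker(R_{c'}W')$, with $W'$ as in
Step~2 and $c'$ any slope. There are at most $t2^{v_1+v_2+1}$ such spaces. For
each of them, each slope $c$ with $\dim R_cW(J)\ge\ell/100$, and each
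$i\in[6t]$, exclude $s_3$ if
$\dim\Cond_{\ell_i}(R_cW(J),s_3)<\frac{199}{200}\ell_i$. Since
$\ell/100\ge\ell_i$, Lemma~\ref{lem:cond} bounds the excluded fraction by
$24t^2n^22^{v_1+2v_2-v_3/200}\le t^2n^22^{-u}$.
\end{enumerate}
Let $\mathcal B$ consist of the excluded seeds, and let $\Lambda$ be as in the
statement. Write $c_i^j$ for the slopes of $\lambda^j$. For $j\in[t]$, let
$W'$ be the map in Step~2 given by $M_j$ and the first seed of $\lambda^j$. By
Lemma~\ref{lem:six}, some $i\in\{6j-5,\ldots,6j\}$ satisfies
Eqn.~\eqref{eq:untied} with $(c,c')=(c_i^0,c_i^j)$. Choose one such $i$ and
put $J_i=\ker(R_{c_i^j}W')$. This gives (b). For all remaining indices put
$J_i=V$, and note that $\dim R_cW(V)\ge\rank W-\ell\ge\ell/100$ for every
slope $c$. Step~3 now gives (a) for all $i$.
\end{proof}

Let $\Lambda(x)=(\lambda(T_0x),\ldots,\lambda(T_tx))$ be the tuple of labels
that the algorithm actually computes.

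\begin{lemma}[The actual labels]\label{lem:actual}
The tuple $\Lambda(X)$ is separated except with probability at most
$6t^2n^22^{-u}$.
\end{lemma}
\begin{proof}
For every seed $s$ and every set $\mathcal A$ defined by affine equations,
\begin{equation}\label{eq:seed}
 \Pr[S(X)=s,\ X\in\mathcal A]\le2^{-v}\,\Pr[X\in\mathcal A]+2^{-\ell}.
\end{equation}
Indeed, expand both indicators by Eqn.~\eqref{eq:indicator}. The trivial
parity of $S$ contributes the first term. Every other phase has the form
$\Tr(cQ)+P$ with $c\ne0$ and $P$ affine. Its bias is at most $2^{-\ell}$ by
Corollary~\ref{cor:power} and Eqn.~\eqref{eq:budget}.

Summing Eqn.~\eqref{eq:seed} over $s\in\mathcal B$, with $\mathcal A=K$, gives
$\Pr[S(X)\in\mathcal B]\le3t^2n^22^{-u}+2^{v-\ell}$.

Next fix $j\in[t]$. If $S(x)=s$ and the inputs $x$ and $T_jx$ receive the same
advice, then $x$ belongs to
\[
 \mathcal A_s=\{x:(x+T_jx)[s_2]=0\},
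\]
which is defined by affine equations. For $x$ in the support of $X$, the
polynomial $z\mapsto(x+T_jx)[z]$ is nonzero and has degree less than $n$. So
$x\in\mathcal A_s$ for at most an $n2^{-v_2}$ fraction of the seeds $s$.
Summing Eqn.~\eqref{eq:seed} over all $s$, with $\mathcal A=\mathcal A_s$,
bounds the probability of equal advice by $n2^{-v_2}+2^{v-\ell}$.

Add these $t+1$ bounds, use $\ell\ge v+u$, and apply Lemma~\ref{lem:seeds}.
\end{proof}

\subsection{Bounding the Correlations}\label{sec:correlation}

We first replace the computed labels by constants. The source remains the
original, unconditioned $X$.

\begin{lemma}[Fixed labels]\label{lem:correlation}
Let $\Lambda$ be separated, let $a_0,\ldots,a_t\in K$ with $a_0\ne0$, and put
\[
 \Phi_\Lambda(x)=\sum_{j=0}^t
 \Tr\Bigl(a_j\,Q(T_jx)\prod_{i=1}^{6t}L_i^{\lambda^j}(T_jx)\Bigr).
\]
Then $|\E(-1)^{\Phi_\Lambda(X)+P(X)}|\le2^{-5tv_3}$ for every Boolean
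polynomial $P$ of degree at most $d$.
\end{lemma}
\begin{proof}
With $J_i$ as in Definition~\ref{def:separated}, let
\[
 V_i=J_i\cap\bigcap_{i'<i}\,\bigcap_{j=0}^t\ker y_{i'}^j,\qquad
 V_*=V\cap\bigcap_{i\le6t}\,\bigcap_{j=0}^t\ker y_i^j.
\]
The codimension of $V_i$ in $J_i$ is at most
$(t+1)\ell_i/(8t-1)\le2\ell_i/7$. Thus (a) gives
$\dim y_i^0(V_i)\ge\ell_i/2$. The codimension of $V_*$ in $V$ is at most
$4t\ell_{6t}\le\ell\le n/d$, so $\dim V_*\ge5n/d$.

Differentiate $\Phi_\Lambda+P$ in independent uniform directions $h_i\in V_i$,
for $i\in[6t]$, and $g_1,\ldots,g_d\in V_*$. This removes $P$. The $j$-th
summand involves a product of $6t+d$ affine maps, whose derivative is the
determinant in Lemma~\ref{lem:diff}(ii). The map $y_i^j$ vanishes on $h_{i'}$
for $i'>i$ and on all of $g_1,\ldots,g_d$. The determinant is therefore block
triangular, and it equals
\[
 \Moore(M_jg_1,\ldots,M_jg_d)\prod_{i=1}^{6t}y_i^j(h_i).
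\]
For $j\ge1$ this is zero, by (b). The whole derivative is thus
$\Tr(c\,\Moore(g_1,\ldots,g_d))$, where $c=a_0\prod_iy_i^0(h_i)$. We have
$\Pr[c=0]\le6t\,2^{-\ell_1/2}$. For $c\ne0$, Lemma~\ref{lem:power} and
Eqn.~\eqref{eq:budget} bound the average sign over $g$ by $2^{-\ell}$.
Lemma~\ref{lem:diff}(i) now gives
\[
 \bigl|\E(-1)^{\Phi_\Lambda(X)+P(X)}\bigr|^{2^{6t+d}}
 \le(6t+1)2^{-\ell_1/2}\le2^{-\ell_1/4}.
\]
The lemma follows because $\ell_1/4=5tv_3\,2^{6t+d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $b_0,\ldots,b_t\in\F_2^m$ with $b_0\ne0$. Choose $a_j\in K$ such that
$b_j\cdot\pref_m(z)=\Tr(a_jz)$ for all $z$; then $a_0\ne0$. Splitting
according to the labels,
\[
 \E(-1)^{\sum_jb_j\cdot\anmExt(T_jX)}
 =\sum_\Lambda\E\Bigl[\mathbf 1[\Lambda(X)=\Lambda]\,
   (-1)^{\Phi_\Lambda(X)}\Bigr].
\]
By Lemma~\ref{lem:actual}, the tuples that are not separated contribute at
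most $6t^2n^22^{-u}$ in absolute value.

For a fixed tuple with $\lambda^j=(s_1^j,s_2^j,s_3^j,\alpha^j)$, the event
$\Lambda(x)=\Lambda$ is the system
\[
 S(T_jx)=(s_1^j,s_2^j,s_3^j),\qquad (T_jx)[s_2^j]=\alpha^j
 \qquad(0\le j\le t),
\]
whose equations have degree at most $d$ in $x$. By
Eqn.~\eqref{eq:indicator}, its indicator is an average of signs $(-1)^{P(x)}$
with $\deg P\le d$. Lemma~\ref{lem:correlation} therefore bounds the
contribution of each separated tuple by $2^{-5tv_3}$. There are at most
$2^{2v_3(t+1)}\le2^{4tv_3}$ tuples, so together they contribute at most
$2^{-u}$. Lemma~\ref{lem:xor} with $\beta=7t^2n^22^{-u}$ completes the proof.
\end{proof}

\subsection{Setting the Parameters}\label{sec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a prime $n'$ with $n\le n'\le2n$, and pad the input with zeros to
length $n'$. A tampering $T$ extends to $(x,z)\mapsto(Tx,0)$, which has no
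fixed point on the padded source. Run Algorithm~\ref{alg:main} at length $n'$
with
\[
 d=\lceil12/\rho\rceil,\qquad u=\lceil10tE\rceil,\qquad m=\lfloor E\rfloor.
\]
The source has entropy at least $\rho n\ge6n'/d$. The lengths in
Section~\ref{sec:algorithm} satisfy
\[
 d^34^d\ell=2^{O(d+t\log(2t))}u=2^{O(1/\rho+t\log(2t))}E
\]
with absolute implied constants. Hence Eqn.~\eqref{eq:budget} holds if $C$ is
large enough. Since $E\ge\log n\ge1$, the error in Theorem~\ref{thm:prime} is
at most $16t^2n^22^{-9tE}\le2^{-E}$.

All of the integer parameters are at most $n'$. Given them, the algorithm
constructs a constant number of fields of degree $O(n)$ over $\F_2$ and
performs polynomially many operations in these fields. Its running time is
$n^{O(1)}$ with an absolute exponent.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:sublinear}]
If $\rho$ and $t$ are fixed, then $E=\Omega_{\rho,t}(n)$, which proves
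Theorem~\ref{thm:linear}. For Theorem~\ref{thm:sublinear}, take
$C_\eta=2C/\eta$, $c_\eta=\eta/(2C)$, and $\rho=C_\eta/\log n$. For large $n$,
both $C/\rho$ and $Ct\log(2t)$ are at most $(\eta/2)\log n$. So
$E\ge n^{1-\eta}\ge\log n$. Keeping only the first $\lfloor n^{1-\eta}\rfloor$
output bits does not increase the error.
\end{proof}

\end{document}
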